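# Welfare-Optimal Covariate-Adjusted Response-Adaptive Design with Delayed Outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covariate-adjusted response-adaptive (CARA) designs aim to give more participants the better treatment while preserving power. Standard theory expresses the power requirement as a fixed bound on the variance of the final estimator. However, this bound is only a proxy for error control. In this paper, we determine which allocations are compatible with prescribed type I and type II error rates, over all multi-stage CARA designs and all tests, as the effect size and the error rates tend to zero. The answer is one explicit inequality per stage. Every trial that controls both errors obeys these inequalities, and a safeguard turns any rule that obeys them strictly into such a trial. The characterization yields the minimal expected number of failures and accommodates unknown delays, early closing of enrollment and outcome-dependent delays. In a two-arm example with asymptotically the sample size of the balanced design, the classical rule gives half of the participants the better treatment. The true limit is $(1+\sqrt\pi)/2$ when a fraction $\pi\le0.49$ of outcomes arrives promptly, and about 93% without delays.

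*Key words*: Delayed outcomes; Moderate deviations; Participant welfare; Response adaptive designs.

## 1 Introduction

### 1.1 Motivation and Contribution

Response-adaptive randomization serves two groups at once. Participants should receive the better treatment as often as possible, and future patients need a trial that reaches the right conclusion. Since Rosenberger et al. (2001), this compromise has usually been formalized as minimizing expected failures under a fixed bound on the variance of the estimated effect (Hu and Rosenberger, 2006; Pin et al., 2025). Ma, Wang and Wei (2025) carried this program over to CARA designs with arm- and covariate-dependent delays. They derived the efficiency bound of a fixed allocation and proposed reoptimizing a forward-looking variance after each stage. Their optimality guarantees concern variance minimization.

Nevertheless, what a trial must control is its two error rates. If the interim data clearly favor one arm, some of the planned information is no longer needed and can be exchanged for welfare. Delays limit this exchange, because pending outcomes may overturn the interim evidence or may never arrive. The underlying question is how many failures any design must incur at given error rates.

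To our knowledge, this question has not been answered for trials with a capped sample size and delayed outcomes. Efficiency bounds over adaptive designs concern precision (Armstrong, 2022; Li and Simchi-Levi, 2026). The asymptotic theory of delayed responses describes particular procedures (Bai et al., 2002; Hu et al., 2008; Zhang and Zhang, 2026). Optimal procedures under error constraints or delays have been computed numerically (Hampson and Jennison, 2013; Williamson et al., 2022; Baas et al., 2024). Sharp trade-offs between cost and error are known for immediate outcomes without a fixed cap (Chernoff, 1959; Qin and Russo, 2024). We make three contributions.

First, we derive a stagewise constraint that every design and every test must respect (Theorem 1). It involves the information already observed and the largest final information still attainable under the worst delay distribution consistent with the data. The conservative extrapolation of Ma et al. (2025), one of three options they consider, is therefore forced by error control.

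Second, we show that the constraint is sufficient. Our safeguard can be attached to any allocation rule. It controls both errors uniformly over a nonparametric model, and it leaves the rule unchanged with probability tending to one when the constraint holds strictly (Theorem 2). The allocations need not converge. Together the two results identify the minimal expected number of failures (Theorem 3). They also hold with short-term outcomes and outcome-dependent delays (Theorem 4).

Third, we quantify the gain. At the design alternative, the classical variance bound can be exceeded by a factor of up to four. In a basic example, the attainable imbalance toward the better arm is the square root of the fraction of outcomes reported promptly (Corollary 1).

Several ingredients have precedents. The factor four is the familiar saving of sequential over fixed-sample tests (Schwarz, 1962), and Lalitha and Javidi (2020) obtain such savings by reserving a fallback for rare sample paths. Jennison and Turnbull (2001) use the joint law of interim and final estimates under adaptive allocation. Our lower bound combines a time-varying change of measure, as in Komiyama et al. (2022), with Armstrong's (2022) use of the first-order condition for an optimal allocation.

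### 1.2 Setup: CARA Trials with Delays and Error Constraints

A trial has up to $T\ge2$ stages. Stage $t$ enrolls $n_t$ participants, and $N=\sum_tn_t$. Participant $i$ has stage $S_i$, covariate $X_i$, arm $A_i\in\{0,1\}$, outcome $Y_i=Y_i(A_i)$ and delay $D_i\in\{0,1,\dots,\infty\}$. The outcome is revealed at the end of stage $S_i+D_i$. We write $p(x)=\mathbb P[X_i=x]$ and $\rho(d|x,a)=\mathbb P[D_i\le d\mid X_i=x,A_i=a]$. The conditional mean and variance of $Y_i(a)$ are $\mu(x,a)$ and $\sigma^2(x,a)$. The treatment effects are $\tau(x)=\mu(x,1)-\mu(x,0)$ and $\tau=\sum_xp(x)\tau(x)$.

In stage $t$, participants are independently assigned to arm $a$ with probability $e_t(a|x)\in[\delta,1-\delta]$, where $0<\delta<1/2$ and $e_1\equiv1/2$. At the end of each stage $t<T$, the design takes an *action*: it chooses $e_{t+1}$, or it closes enrollment if the protocol allows. The action may be any randomized function of the revealed data. The last enrolled stage is $M$, and the final analysis takes place at the end of stage $M+F$, for a fixed $F\ge0$. Ma et al. (2025) study the case $M=T$, $F=0$.

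A *trial* consists of a design and a test $\phi\in\{0,1\}$ of
$$H_0:\tau\le0\qquad\text{against}\qquad H_1:\tau\ge\Delta .$$
The test errs under $H_k$ if $\phi=1-k$, and the probability of this error must not exceed $\alpha_k$. We define $z_k$ through $2\log(1/\alpha_k)\approx z_k^2N\Delta^2$. Formal assumptions appear in Section 4.

## 2 Optimal Delay-adjusted Allocation under Error Constraints

A *plan* is a sequence $e_{1:m}=(e_1,\dots,e_m)$ after which enrollment closes. With $r_\ell=\lim n_\ell/N$, the efficiency bound of Ma et al. (2025) for an analysis at stage $s\ge m$ is
$$\mathsf V(e_{1:m},s;\rho)=\sum_xp(x)\Bigg[\sum_{a}\frac{\sigma^2(x,a)}{\sum_{\ell\le m}r_\ell\,\rho(s-\ell|x,a)\,e_\ell(a|x)}+\frac{(\tau(x)-\tau)^2}{\sum_{\ell\le m}r_\ell}\Bigg].\tag{1}$$
We call $1/\mathsf V$ the information. The classical power constraint requires the final information to be at least $(z_0+z_1)^2$.

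After stage $t$, only lags $d\le t-1$ have been seen. Let $\underline\rho$ be a known nondecreasing lower bound on $\rho$, which may simply be a small constant. The slowest delay distribution consistent with the past is
$$\rho_t^\dagger(d|x,a)=\max\big\{\rho(\min\{d,t-1\}|x,a),\ \underline\rho(d|x,a)\big\}.$$
Given the action taken after stage $t$, define the observed and the forward-looking information by
$$I_t=\frac1{\mathsf V(e_{1:t},t;\rho)},\qquad J_t=\begin{cases}\max\limits_{e_{t+2},\dots,e_T}1/\mathsf V(e_{1:T},T+F;\rho^\dagger_t)&\text{if the action is }e_{t+1},\\[4pt]1/\mathsf V(e_{1:t},t+F;\rho_t^\dagger)&\text{if enrollment closes.}\end{cases}$$
Note that $I_t\le J_t$. With $\Theta_0=(-\infty,0]$ and $\Theta_1=[1,\infty)$, let
$$\Psi(u,I,J)=\min_{y\in\mathbb R}\ \max_{k\in\{0,1\}}\ \min_{\theta\in\Theta_k}\frac{I(u-\theta)^2+(J-I)(y-\theta)^2}{z_k^2}.\tag{2}$$
For $u=\tau/\Delta$, our constraint is
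$$\Psi_t:=\Psi(u,I_t,J_t)\ge1\qquad\text{for all }t\le\min\{M,T-1\}.\tag{3}$$

To interpret (2), think of $u$ as the effect seen so far and $y$ as the effect in the data still to come, both in units of $\Delta$. The inner minimum is the log-likelihood evidence against $H_k$, as a fraction of $\log(1/\alpha_k)$. Thus (3) says that the trial keeps open a continuation that rejects at least one hypothesis, whatever the remaining data show.

**Lemma 1 (Properties of the constraint).**
*(i) On $\{0\le I\le J\}$, $\Psi$ is continuous in all arguments and nondecreasing in $I$ and $J$.*
*(ii) $\Psi(u,I,J)\ge J/(z_0+z_1)^2$, with equality only if $I=0$ or $u=z_0/(z_0+z_1)$.*
*(iii) If $z_0=z_1=z$ and $u_*=\max\{u,1-u\}$, then*
$$z^2\Psi(u,I,J)=\begin{cases}Iu_*^2&\text{if }2Iu_*\ge J,\\[2pt]\dfrac J4+\dfrac{IJ}{J-I}\Big(u_*-\dfrac12\Big)^2&\text{otherwise.}\end{cases}\tag{4}$$

By part (ii), the classical constraint is stricter than (3) at all but one effect size. For equal error rates and $u\in\{0,1\}$, part (iii) shows that the variance $1/J_t$ may exceed the classical bound by the factor
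$$\frac1{1-I_t/J_t}\quad\text{if }I_t/J_t\le\tfrac12,\qquad\qquad4I_t/J_t\quad\text{otherwise.}$$

**Design objective: Failure reduction subject to error control.** Let $c(x,a)$ be a cost that is a continuous function of $(u,p,\mu,\sigma^2)$. The choice $c=1-\mu(x,a)$ counts failures, and $c=1$ counts participants. For $\lambda>0$, define
$$\mathsf C^*(\lambda;\rho)=\min_{e_{1:m}}\ \sum_{\ell\le m}r_\ell\sum_{x,a}p(x)e_\ell(a|x)c(x,a)\quad\text{s.t.}\quad\Psi_t\ge\lambda\ \text{ for all }t\le\min\{m,T-1\}.\tag{5}$$
The minimum is over the plans that the protocol allows, and it is $+\infty$ if none is feasible.

## 3 Safeguarded Forward-looking CARA with Delayed Outcomes

We now enforce (3) on an arbitrary *proposal rule*, such as Thompson sampling or an estimated solution of (5).

We estimate $p$, $\mu$ and $\sigma^2$ from the data revealed at the end of stage 1. After stage $s$, the first cohort also supplies empirical frequencies $\hat\rho(d|x,a)$ for $d\le s-1$, and hence $\hat\rho_s^\dagger$. These estimates define $\hat{\mathsf V}$, and we compute $\hat I_t$ and $\hat J_t$ using $\hat\rho^\dagger_t$. On the exponentially rare event that they are undefined, the trial may act arbitrarily. The effect is estimated from all data revealed by stage $s$, using the stratified difference in means
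$$\hat\tau_s=\sum_x\hat p_s(x)\{\hat\mu_s(x,1)-\hat\mu_s(x,0)\}.$$

The final test compares two convex planar regions, which contain the interim and final estimates that are plausible under each hypothesis:
$$\mathcal E_k(I,J)=\Big\{\Big(u',\ \frac{Iu'+(J-I)y}{J}\Big):\ I(u'-\theta)^2+(J-I)(y-\theta)^2\le z_k^2\ \text{ for some }\theta\in\Theta_k\Big\}.$$

> **Protocol for the safeguarded trial with margin $\epsilon>0$**
>
> **Initial stage 1.** Assign treatments with probability $1/2$. At the end of the stage, set $t^*=1$ and choose a *standby plan* that minimizes $\hat{\mathsf V}(e_{1:T},T+F;\hat\rho_1^\dagger)$.
>
> **Interim analysis after stage $t<T$.** Compute $\hat\Psi_t=\Psi(\hat\tau_t/\Delta,\hat I_t,\hat J_t)$ for the proposed action. If $\hat\Psi_t\ge1+\epsilon$, take that action, set $t^*=t$, and replace the standby plan by a plan attaining $\hat J_t$. Otherwise *override* the proposal rule and follow the standby plan to the end.
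>
> **Final analysis.** Set $\hat I=\hat I_{t^*}$ and $\hat J=1/\hat{\mathsf V}(e_{1:M},M+F;\hat\rho^\dagger_{M+F})$. Reject $H_0$ if $(\hat\tau_{t^*},\hat\tau_{M+F})/\Delta$ is closer to $\mathcal E_1(\hat I,\hat J)$ than to $\mathcal E_0(\hat I,\hat J)$.

## 4 Theoretical Investigation

This section shows that (3) is necessary and sufficient for error control. We then derive the optimal failure reduction and remove the assumption that delays are independent of outcomes. All proofs are in the Supplementary Material.

### 4.1 Assumptions and the Necessary Constraint

**Assumption 1 (Covariates, outcomes and delays).** The vectors $(X_i,Y_i(0),Y_i(1))$ are i.i.d., the covariate has finite support, and outcomes lie in $[0,1]$. Given $(X_i,A_i)$, the delay has distribution function $\rho(\cdot|X_i,A_i)$ and is independent of the participant's potential outcomes and of earlier participants.

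**Assumption 2 (Model class).** Fix $\eta>0$ and $\underline\rho$ with $\underline\rho(0|x,a)>0$. The class $\mathcal P$ consists of all laws such that

(i) $p(x)\ge\eta$ and $\sigma^2(x,a)\ge\eta$ for all $x$ and $a$;

(ii) $\rho\ge\underline\rho$;

(iii) $\max_{e_2,\dots,e_T}1/\mathsf V(e_{1:T},T+F;\rho_1^\dagger)\ge(1+\eta)(z_0+z_1)^2$.

Part (iii) says that $N$ is large enough for the most informative plan to meet the error targets. All results remain true if $\mathcal P$ is restricted to binary outcomes.

**Assumption 3 (Asymptotic regime).** $T$ is fixed and $n_t/N\to r_t>0$. Moreover $\Delta\to0$, $N\Delta^2\to\infty$, and $2\log(1/\alpha_k)/(N\Delta^2)\to z_k^2\in(0,\infty)$ for $k=0,1$.

The error rates may therefore vanish at any subexponential speed, however slow. A sequence of trials is *valid* if, for all large $N$, its error probability is at most $\alpha_k$ at every law in $\mathcal P$ satisfying $H_k$.

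A sequence $P_N\in\mathcal P$ is *regular* if $\tau/\Delta\to u\in\mathbb R$ and $(p,\mu,\sigma^2,\rho)$ converges to a limit that satisfies (i) and (iii) strictly. Along such a sequence, (3) and (5) are evaluated at the limiting parameters. The quantity $\Psi_t$ is then random only through the actions taken.

**Theorem 1 (Necessity).** *Let Assumptions 1–3 hold. For every valid sequence of trials, every regular sequence $P_N$ and every $\epsilon>0$,*
$$P_N\big[\Psi_t\ge1-\epsilon\ \text{ for all }t\le\min\{M,T-1\}\big]\to1 .$$

The theorem places no restriction on the form of the test or on how later stages adapt. Even a design tuned to the true delay distribution must obey the constraint with $\rho_t^\dagger$.

### 4.2 Validity of the Safeguarded Design

**Theorem 2 (Sufficiency).** *Let Assumptions 1–3 hold and fix $\epsilon\in(0,\eta)$. For every sequence of proposal rules:*

*(i) the safeguarded trials are valid;*

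*(ii) along every regular sequence, the probability of overriding a proposed action with $\Psi_t\ge1+2\epsilon$ tends to zero.*

Up to an arbitrarily small margin, Theorems 1 and 2 thus describe everything that a valid trial can do. The description does not depend on the objective of the design.

### 4.3 Optimal Failure Reduction

The *cost* of a trial is $N^{-1}\mathbb E\sum_ic(X_i,A_i)$, where the sum runs over enrolled participants.

**Theorem 3 (Minimal cost).** *Let Assumptions 1–3 hold, and let $P_N$ be regular with limiting delay distribution $\rho$.*

*(i) The cost of every valid sequence of trials has limit inferior at least $\mathsf C^*(1;\rho)$.*

*(ii) Fix $\epsilon\in(0,\eta)$ and a working delay distribution $\tilde\rho\ge\underline\rho$. After stage 1, solve (5) with $\lambda=1+3\epsilon$, using $\tilde\rho$ and the estimates of $(u,p,\mu,\sigma^2)$. Propose the resulting plan, or any plan if none is feasible. The safeguarded trials are valid, and if $\rho\ge\tilde\rho$, their cost has limit superior at most $\mathsf C^*(1+4\epsilon;\tilde\rho)$.*

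When $\tilde\rho=\rho$, the two bounds meet as $\epsilon\to0$ unless $\mathsf C^*(\cdot\,;\rho)$ jumps at $\lambda=1$. Since this function is monotone, a jump can occur for at most countably many common rescalings of $(z_0,z_1)$.

If nothing is known beyond $\underline\rho$, one can take $\tilde\rho=\underline\rho$. The upper bound then holds for every delay distribution. It is minimax in the same sense, because part (i) applies at $\rho=\underline\rho$ whenever the corresponding sequence is regular.

### 4.4 Outcome-dependent Delays and Short-term Outcomes

Sicker participants may return later, and an event time determines its own delay. The following model covers both situations.

**Assumption 4 (Follow-up records).**

(i) Under arm $a$, a participant generates a record $(Z_0,\dots,Z_L)$. The entry $Z_d$ is revealed $d$ stages after enrollment, and $Y(a)\in[0,1]$ is a given function of the record. Covariates and potential records are i.i.d. with fixed finite supports.

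(ii) The first $L+1<T$ stages use probability $1/2$, and the first action follows stage $L+1$.

(iii) $\mathcal P$ consists of all laws under which Assumption 2(i) holds, every possible record has conditional probability at least $\eta$, and the best plan has final information at least $(1+\eta)(z_0+z_1)^2$.

Regular sequences are defined as before, with convergent record probabilities and strict inequalities in (iii). Given $(x,a)$, let $m_d=\mathbb E[Y(a)|x,Z_0,\dots,Z_d]$, $m_{-1}=\mu(x,a)$ and $\nu_d(x,a)=\mathbb E[(m_d-m_{d-1})^2|x]$. We replace (1) by the variance for monotone missing data (Robins et al., 1995):
$$\mathsf V(e_{1:m},s)=\sum_xp(x)\Bigg[\sum_a\sum_{d=0}^L\frac{\nu_d(x,a)}{\sum_{\ell\le\min\{m,s-d\}}r_\ell e_\ell(a|x)}+\frac{(\tau(x)-\tau)^2}{\sum_{\ell\le m}r_\ell}\Bigg].\tag{6}$$
The protocol now estimates $\mathsf V$ from the complete records of the first cohort. It uses the plug-in estimator $\hat\tau_s$, in which the law of $Z_d$ given $(x,a,Z_0,\dots,Z_{d-1})$ is estimated from all revealed entries.

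**Theorem 4 (Outcome-dependent delays).** *Under Assumptions 3 and 4, Theorems 1–3 hold with $\mathsf V$ given by (6) and stage $L+1$ as the first interim analysis. No working delay distribution is needed, so a single design attains the bound $\mathsf C^*(1+4\epsilon)$ along every regular sequence.*

## 5 Analytical Case Study

We consider one stratum, equal variances $\sigma^2$, equal error rates and the design alternative $u=1$. The balanced design then needs the fraction $\kappa=16\sigma^2z^2$ of the $N$ participants, and we assume $\kappa<1$.

**Setup 1: Failure reduction at a fixed sample size.** Stages have equal sizes, $M=T$ and $F=T$. A fraction $\pi$ of outcomes is immediate, and the rest arrive after enrollment ends but in time for the final analysis. That is, $\rho(d)=\underline\rho(d)$ equals $\pi$ for $d<T$ and 1 for $d\ge T$. The cost is the share of participants assigned to the inferior arm.

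**Corollary 1 (Square-root law).** *Fix $\lambda\in[1,1/\kappa)$, and let $T\to\infty$ and $\delta\to0$. All limit points of $\mathsf C^*(\lambda;\rho)$ lie in*
$$\Big[\tfrac{1-\sqrt{1-\kappa(1-\pi)}}2,\ \tfrac{1-\sqrt\pi}2\Big]\ \text{ if }0<\pi\le0.49,\qquad\Big[\tfrac{1-\sqrt{1-\kappa/4}}2,\ 0.07\Big]\ \text{ if }\pi=1 .$$

As $\kappa\to1$, the trial has no spare sample size, and the classical constraint forces a balanced allocation. The largest share that a valid trial can assign to the better arm is shown below.

| Fraction of prompt outcomes | 4% | 16% | 25% | 49% | 100% |
|---|---|---|---|---|---|
| Classical variance constraint | 50% | 50% | 50% | 50% | 50% |
| Optimal valid trial | 60% | 70% | 75% | 85% | 93.0–93.4% |

**Setup 2: Early closing.** Consider a balanced trial with $n$ participants enrolled and $n_p$ outcomes pending, all of which are known to arrive by the final analysis. Then $I\propto n-n_p$ and $J\propto n$. With $n_{\rm fix}=\kappa N$, formula (4) permits closing exactly when
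$$n\ge\begin{cases}n_{\rm fix}/4+n_p&\text{if }n_p\le n_{\rm fix}/4,\\ \sqrt{n_p\,n_{\rm fix}}&\text{if }n_{\rm fix}/4\le n_p\le n_{\rm fix}.\end{cases}$$
This is an asymptotic closed form for the erosion of sequential savings by pending outcomes, which Hampson and Jennison (2013) studied numerically.

## 6 Conclusion

We have characterized the allocations that a CARA trial with delayed outcomes can use at given error rates. The characterization replaces the fixed variance bound by a stagewise constraint and gives the minimal expected number of failures over all designs and tests. The results are first order in $\log(1/\alpha_k)$, with finitely many strata and stages. They do not provide a calibration at a fixed level such as 0.025, where we expect smaller gains.

## Supplementary Material: Proofs

### S.1 Proof of Lemma 1

Projecting $y$ and $\theta$ onto $[\min\{u,0\},\max\{u,1\}]$ keeps $\theta$ in $\Theta_k$ and increases neither square in (2). The optimization is therefore over compact sets that vary continuously with $u$, which gives continuity.

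Monotonicity in $J$ is clear. For $I<I'\le J$, convexity gives
$$I'(u-\theta)^2+(J-I')(y-\theta)^2\ge I(u-\theta)^2+(J-I)(y'-\theta)^2,$$
where $y'$ averages $u$ and $y$ with weights $I'-I$ and $J-I'$. Since $y'$ does not depend on $\theta$, part (i) follows.

For $J>0$ and $\bar u=\{Iu+(J-I)y\}/J$,
$$I(u-\theta)^2+(J-I)(y-\theta)^2=J(\bar u-\theta)^2+I(J-I)(u-y)^2/J .$$
Also $\max\{\bar u/z_0,(1-\bar u)/z_1\}\ge1/(z_0+z_1)$, with equality only at $\bar u=z_0/(z_0+z_1)$. If $I>0$, the last term of the display vanishes only when $\bar u=u$. This proves (ii).

For (iii), symmetry and continuity let us assume $u\ge1/2$ and $0<I<J$. Then
$$z^2\Psi=\min_{\bar u}\Big\{J\max\{\bar u,1-\bar u\}^2+\frac{IJ}{J-I}(\bar u-u)^2\Big\}.$$
The minimizer is $\bar u=\max\{1/2,Iu/J\}$, and substitution gives (4). ∎

### S.2 Notation and Basic Facts

We call each covariate and each outcome a *reading*. A covariate belongs to the *cell* $j=*$, and an outcome belongs to the cell $j=(x,a)$ of its participant. Let $P_j$ be the law of a reading in cell $j$, and put
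$$W_*=\tau(X)-\tau,\qquad W_{(x,a)}=(2a-1)\,p(x)\{Y-\mu(x,a)\}.$$
Each $W_j$ has mean zero and satisfies $|W_j|\le2$. Its variance is denoted by $v_j$. The proofs use three facts.

**(F1)** List the data participant by participant, placing the arm and delay before the outcome. Given the earlier items and the design's randomization, the cell of a reading and its stage of revelation are known, and its law is $P_j$.

**(F2)** Suppose that $N_j$ readings of cell $j$ have been revealed by stage $s$, and that their values of $W_j$ sum to $U_j$. Then $\hat\tau_s-\tau=\sum_jR_jU_j/N_j$, where $R_*=1$ and $R_{(x,a)}=\hat p_s(x)/p(x)$. Moreover, for bounded $h_j$, replacing each $P_j$ by $(1+\Delta h_jW_j)P_j$ changes $\tau$ by $\Delta\sum_jh_jv_j+O(\Delta^2)$.

**(F3)** We have $\mathsf V(e_{1:m},s;\rho)=\sum_jv_j/w_j$, where
$$w_*=\sum_{\ell\le m}r_\ell,\qquad w_{(x,a)}=p(x)\sum_{\ell\le m}r_\ell\,\rho(s-\ell|x,a)\,e_\ell(a|x).$$
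The $w_j$ are affine in the allocations and nondecreasing in $m$ and $s$. The $w_j$ and $\mathsf V$ are bounded away from zero and infinity. For each $\gamma>0$, the following hold outside an event of probability $O(e^{-c_\gamma N})$, uniformly over designs and $\mathcal P$:

- $N_j/N$ is within $\gamma$ of $w_j$ evaluated at the realized allocations;
- $|R_j-1|\le\gamma$;
- all first-cohort estimates are within $\gamma$ of their targets.

Fact (F1) follows from Assumption 1, and (F2) is direct algebra. The probability bound in (F3) is Hoeffding's inequality, applied conditionally on the history at the start of each stage.

We also use one identity. Let $0<o_j\le f_j$, $1/I=\sum_jv_j/o_j$ and $1/J=\sum_jv_j/f_j$. Then for $g\in\mathbb R^2$,
$$\sum_jv_j\Big[o_j\Big(\frac{g_1}{o_j}+\frac{g_2}{f_j}\Big)^2+(f_j-o_j)\frac{g_2^2}{f_j^2}\Big]=\frac{g_1^2}I+\frac{2g_1g_2+g_2^2}J=:q(g;I,J).\tag{S1}$$

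### S.3 Proof of Theorem 1

**Step 1: Localization.** Fix $t\le T-1$. The actions up to and including the one after stage $t$ form a point $\mathbf e$ of a compact set, and $\Psi_t$ is continuous in $\mathbf e$. By compactness, it suffices to fix $\mathbf e^\circ$ with $\Psi_t<1$ and find $\gamma>0$ such that $P_N[E]\to0$, where
$$E=\{M\ge t,\ \mathbf e\text{ is within }\gamma\text{ of }\mathbf e^\circ\}.$$
Here closing and continuing are treated as separate components of the compact set.

Let $o$ be the vector $w$ at stage $t$ under $\mathbf e^\circ$. Let $\mathcal F$ be the set of final vectors $w$ under $\rho_t^\dagger$, over all continuations of $\mathbf e^\circ$ through stage $T$. If $\mathbf e^\circ$ closes enrollment, $\mathcal F$ is the single corresponding vector. By (F3), $\mathcal F$ is compact and convex.

Let $f\in\mathcal F$ minimize $\sum_jv_j/f_j$. Then $I=I_t$ and $J=J_t$ correspond to $o$ and $f$ as in (S1). The first-order condition is
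$$\sum_jv_jf_j'/f_j^2\le\sum_jv_j/f_j\qquad\text{for all }f'\in\mathcal F.\tag{S2}$$
By monotonicity, (S2) also holds for continuations that close before stage $T$.

**Step 2: Three laws.** Since $\Psi_t<1$, there are $y$, $\theta_0<0$ and $\theta_1>1$ with
$$B_k:=I(u-\theta_k)^2+(J-I)(y-\theta_k)^2<z_k^2,\qquad k=0,1.$$
Put $g_1=I(u-y)$ and $g_{2k}=J(y-\theta_k)$, so that $q((g_1,g_{2k});I,J)=B_k$. Define
$$h_j=-\frac{g_1}{o_j},\qquad h_{kj}=h_j-\frac{g_{2k}}{f_j}.$$

Obtain $Q_k$ from $P_N$ by multiplying each cell law by $1+\Delta h_{kj}W_j$ and replacing the delay distribution by its extrapolation after stage $t$. Since $\sum_jh_{kj}v_j=\theta_k-u$, fact (F2) gives $\tau(Q_k)/\Delta\to\theta_k$. The extrapolated distribution dominates $\underline\rho$ and leaves $\rho_1^\dagger$ unchanged. By regularity, $Q_k$ therefore belongs to $\mathcal P$ and satisfies $H_k$ for large $N$.

Next define a hybrid law $\mathbb H$ with the same delays as $Q_k$. Readings revealed by stage $t$ have their laws under $P_N$. Later readings have these laws multiplied by $1+\Delta h_jW_j$. The history through stage $t$ involves only lags up to $t-1$, so $\mathbb H[E]=P_N[E]$.

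**Step 3: Likelihood ratios.** Let $\Lambda_k$ be the log-likelihood ratio of $\mathbb H$ to $Q_k$ for the data available at the final analysis. The factors for actions, assignments and delays cancel, so $\Lambda_k$ is a sum over revealed readings.

Under $\mathbb H$, each term has conditional variance $O(\Delta^2)$. Its conditional mean is $\frac12\Delta^2\{v_jh_{kj}^2+o(1)\}$ if the reading is revealed by stage $t$. It is $\frac12\Delta^2\{v_jg_{2k}^2/f_j^2+o(1)\}$ if the reading is revealed later.

Fix $m$, and consider the readings of participants enrolled by stage $m$ that are revealed by stage $m+F$. By (F1), their centered terms form a martingale with variance $O(N\Delta^2)$. There are finitely many $m$ and $N\Delta^2\to\infty$, so Chebyshev's inequality gives
$$\frac{2\Lambda_k}{N\Delta^2}=\sum_jv_j\Big[\frac{N_j}Nh_{kj}^2+\frac{N_j'}N\,\frac{g_{2k}^2}{f_j^2}\Big]+o_{\rm p}(1).$$
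Here $N_j$ and $N_j'$ count the readings revealed by and after stage $t$.

The counts concentrate under $\mathbb H$ as in (F3). On $E$, up to errors $O(\gamma)+o_{\rm p}(1)$, we have $N_j/N=o_j$ and $(N_j+N_j')/N=f_j'$ for a random vector $f'$ satisfying (S2). Hence (S2) and (S1) give
$$2\Lambda_k/(N\Delta^2)\le B_k+O(\gamma)+o_{\rm p}(1)\qquad\text{on }E.$$

**Step 4: Conclusion.** For small $\gamma$, there is $\beta>0$ such that $\mathbb H[E,\ \Lambda_k>(z_k^2-\beta)N\Delta^2/2]\to0$ for both $k$. Validity and a change of measure yield
$$\mathbb H[E,\ \phi=1-k]\le e^{(z_k^2-\beta)N\Delta^2/2}\alpha_k+o(1)\to0 .$$
Summing over $k$ gives $P_N[E]=\mathbb H[E]\to0$. ∎

### S.4 Proof of Theorem 2

Fix $1\le t\le m\le T$ and consider the participants enrolled by stage $m$. Split the readings of each cell into an *early block*, revealed by stage $t$, and a *late block*, revealed in stages $t+1,\dots,m+F$. Block $b$ has size $N_b$, sum $U_b$, and the variance $v_b$ of its cell.

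**Lemma 2 (Concentration under adaptive counts).** *Fix $\gamma\in(0,1)$ and $z>0$, and put $S=\sum_bU_b^2/(v_bN_b+\gamma N)$. For large $N$, uniformly over designs and $\mathcal P$,*
$$\mathbb P\big[S\ge(1+\gamma)z^2N\Delta^2\big]\le C_{\gamma,z}\exp\{-(1+\gamma/2)z^2N\Delta^2/2\}.$$

*Proof.* For a vector $\beta$, let $G(\beta)=\sum_b(\beta_bU_b-\frac12\beta_b^2v_bN_b)$. If $\beta=O(\Delta)$ is nonrandom, then $\log\mathbb Ee^{\beta_bW_j}\le\frac12\beta_b^2v_j+O(\Delta^3)$. By (F1), $\mathbb Ee^{G(\beta)}\le e^{O(N\Delta^3)}$.

Write $2G_0=(1+\gamma)z^2N\Delta^2$. On the event $S\ge2G_0$, take
$$\beta_b=\sqrt{2G_0/S}\ \frac{U_b}{v_bN_b+\gamma N}.$$
Then $\sum_b\beta_bU_b\ge2G_0$ and $\sum_b\beta_b^2(v_bN_b+\gamma N)=2G_0$. Hence $G(\beta)\ge G_0$ and $\beta=O(\Delta)$.

Round each $\beta_b$ away from zero to a multiple of $\gamma_1\Delta$. This does not decrease $\sum_b\beta_bU_b$, so it lowers $G$ by at most $O(\gamma_1N\Delta^2)$. The number of possible rounded vectors is bounded in $N$. Taking $\gamma_1$ small, Markov's inequality and a union bound finish the proof. ∎

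*Proof of part (i).* Let the law belong to $\mathcal P$ and satisfy $H_k$. Fix a small $\gamma$. We work on the event that the conclusions of (F3) hold and that $S<(1+\gamma)z_k^2N\Delta^2$ for all pairs $(t,m)$. Since $N\Delta^2=o(N)$, its complement has probability at most $\alpha_k$ for large $N$, uniformly in the law. We show that the test does not err on this event. Below, $C$ denotes constants that do not depend on $\gamma$, $N$ or the law.

**Step 1: The plan carried out is certified.** Put $\hat u=\hat\tau_{t^*}/\Delta$. The initial standby plan has estimated information at least $(1+\eta)(z_0+z_1)^2-C\gamma$. By Lemma 1(ii), it passes the check for small $\gamma$. Every later standby plan passes the check by construction.

The plan carried out is the last standby plan, and $\hat\rho_s^\dagger$ is nondecreasing in $s$. Lemma 1(i) therefore gives
$$\Psi(\hat u,\hat I,\hat J)\ge1+\epsilon.\tag{S3}$$

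**Step 2: The estimates are close to $\mathcal E_k$.** Use the blocks for $(t,m)=(t^*,M)$. Let $o$ and $f$ be the vectors $w$ at stages $t^*$ and $M+F$ under the true delay distribution. For a unit vector $g$, facts (F2) and (F3) give
$$g_1(\hat\tau_{t^*}-\tau)+g_2(\hat\tau_{M+F}-\tau)=N^{-1}\sum_ba_bU_b .$$
Here $a_b=g_1/o_j+g_2/f_j+O(\gamma)$ for the early block of cell $j$, and $a_b=g_2/f_j+O(\gamma)$ for its late block. By (S1) and (F3),
$$N^{-1}\sum_ba_b^2(v_bN_b+\gamma N)=q(g;\hat I,\hat J)+O(\gamma).$$
The Cauchy–Schwarz inequality and the bound on $S$ then give
$$\{g_1(\hat\tau_{t^*}-\tau)+g_2(\hat\tau_{M+F}-\tau)\}/\Delta\le z_k\sqrt{q(g;\hat I,\hat J)}+C\sqrt\gamma.\tag{S4}$$

Write $K=\hat J-\hat I$. The function $z_k\sqrt q$ is the support function of the compact convex set
$$\mathcal B=\big\{\big(\xi,(\hat I\xi+K\xi')/\hat J\big):\hat I\xi^2+K\xi'^2\le z_k^2\big\}.$$
Moreover $\mathcal E_k=\{(\theta,\theta):\theta\in\Theta_k\}+\mathcal B$, and $\tau/\Delta\in\Theta_k$. Since (S4) holds for every unit vector, the point $(\hat\tau_{t^*},\hat\tau_{M+F})/\Delta$ lies within $\gamma':=C\sqrt\gamma$ of $\mathcal E_k$.

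**Step 3: The estimates are not close to both regions.** If the test errs, the point lies within $\gamma'$ of both regions. For $l=0,1$, there are then $u_l$, $y_l$ and $\theta_l\in\Theta_l$ such that
$$\hat I(u_l-\theta_l)^2+K(y_l-\theta_l)^2\le z_l^2,\qquad|u_l-\hat u|\le\gamma',\qquad K|y_0-y_1|\le C\gamma'.$$
Because $\hat I$ is bounded below, $u_0\le C$ and $u_1\ge-C$. Hence $\hat u$, $u_l$ and $\theta_l$ are all bounded.

If $K\ge\gamma'$, then $K(y_0-y_1)^2\le C\gamma'$, and we set $y=y_0$. If $K<\gamma'$, we set $y=0$, so that $K(y-\theta_l)^2\le C\gamma'$. In both cases the triangle inequality gives
$$\{\hat I(\hat u-\theta_l)^2+K(y-\theta_l)^2\}^{1/2}\le z_l+C\sqrt{\gamma'},\qquad l=0,1.$$
For small $\gamma$, this contradicts (S3).

*Proof of part (ii).* By (F1)–(F3), $\hat\tau_t-\tau=O_{\rm p}(N^{-1/2})$, so $\hat\tau_t/\Delta\to u$ in probability. The estimates $\hat I_t$ and $\hat J_t$ are consistent uniformly over actions. Lemma 1(i) gives $\hat\Psi_t-\Psi_t=o_{\rm p}(1)$, which proves the claim. ∎

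### S.5 Proof of Theorem 3

The cost of a trial equals the expected objective in (5) at its realized plan, plus $o(1)$. The objective is bounded. By Theorem 1, the limit inferior of the cost is therefore at least $\mathsf C^*(1-\epsilon;\rho)$ for every $\epsilon>0$. The set of plans is compact and the constraints are continuous, so $\mathsf C^*(1-\epsilon;\rho)\to\mathsf C^*(1;\rho)$ as $\epsilon\to0$. This proves (i).

For (ii), validity is Theorem 2(i). We may assume $\mathsf C^*(1+4\epsilon;\tilde\rho)<\infty$. The estimated objective and constraints converge in probability, uniformly over plans. With probability tending to one, the optimal plan for $\lambda=1+4\epsilon$ is therefore feasible in the estimated program.

The proposed plan thus has objective at most $\mathsf C^*(1+4\epsilon;\tilde\rho)+o_{\rm p}(1)$. With probability tending to one, it also satisfies $\Psi_t\ge1+2\epsilon$ under $\tilde\rho$ for all $t$. Replacing $\tilde\rho$ by $\rho\ge\tilde\rho$ cannot decrease $I_t$ or $J_t$, so the same inequalities hold under $\rho$. By Theorem 2(ii), the probability of an override tends to zero. ∎

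### S.6 Proof of Theorem 4

We verify (F1)–(F3). Keep the cell $*$, and treat $Z_d$ as a reading in the cell $j=(x,a,z_0,\dots,z_{d-1})$. Let $\omega_j=p(x)\,\mathbb P[z_0,\dots,z_{d-1}|x,a]$, and put
$$W_j=(2a-1)\,\omega_j\,(m_d-m_{d-1}),\qquad w_j=\omega_j\sum_{\ell\le\min\{m,s-d\}}r_\ell e_\ell(a|x).$$
Fact (F1) holds when each record is listed in time order.

For (F2), replace the true cell laws by their estimates one lag at a time, starting with the covariate and then $d=0,\dots,L$. The resulting differences telescope to $\hat\tau_s-\tau=\sum_jR_jU_j/N_j$, where $R_j=\hat\omega_j/\omega_j$. The same telescoping for the tilted laws gives the second statement of (F2).

For (F3), summing $v_j/w_j$ over the cells gives (6). For $s\ge L+1$, the first cohort keeps every $w_j$ bounded away from zero. Also $\sum_d\nu_d=\sigma^2\ge\eta$, so $\mathsf V$ is bounded below. Hoeffding's inequality applies as before.

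The tilts in Section S.3 preserve supports, so $Q_k\in\mathcal P$ for large $N$. All parameters are estimable at stage $L+1$, so no extrapolation is needed. Sections S.3–S.5 now apply with the references to delay distributions deleted. ∎

### S.7 Proof of Corollary 1

Measure information in units of $1/\sigma^2$, so that $z^2=\kappa/16$. By (4), $z^2\Psi(1,I,J)$ equals $I$ when $2I\ge J$, and $J^2/\{4(J-I)\}$ otherwise. Let $b$ be the final share assigned to the inferior arm.

**Lower bounds.** At $t=T-1$, we have $J=b(1-b)$ and $I\le\pi J$. By monotonicity, (3) requires $4b(1-b)\ge\kappa(1-\pi)$ if $\pi\le1/2$, and $16b(1-b)\ge\kappa$ if $\pi=1$. These inequalities give the lower endpoints.

**Upper bounds.** Consider the continuous-time plan that is balanced until the share $2b$ is enrolled and then uses only the better arm. It suffices to show that $z^2\Psi\ge1/16$ throughout. Then $\Psi\ge1/\kappa>\lambda$, and by uniform continuity a discretized version is feasible for large $T$ and small $\delta$.

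Let $x$ be the share of $N$ assigned so far to the better arm. While $x\le1/2$, a balanced completion remains available. Thus $J=1/4$, and Lemma 1(ii) suffices. For $1/2<x\le1-b$,
$$J=x(1-x),\qquad I=\frac{\pi bx}{b+x}\le\pi J .$$

Suppose $\pi\le0.49$, and take $b=(1-\sqrt\pi)/2\ge0.15$. The requirement is $I\ge J(1-4J)$, that is,
$$\pi b\ge(b+x)(1-x)(2x-1)^2 .$$
Equality holds at $x=1-b$. The right side is log-concave in $x$, and its logarithmic derivative at $1-b$ is $1-1/b+4/(1-2b)$. This is positive for $0.15\le b<1/2$. The right side therefore increases on $(1/2,1-b]$, and the requirement holds throughout.

Suppose $\pi=1$, and take $b=0.07$. For $x\ge0.6$, we have $z^2\Psi\ge I\ge0.042/0.67>1/16$. For $1/2<x\le0.6$, we have $I\ge0.06$ and $J\ge0.24$, so $z^2\Psi\ge0.24^2/(4\times0.18)>1/16$. ∎
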